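\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Euclidean domains with no nontrivial units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many Euclidean domains inside $\F_2(x,y)$ whose only unit is $1$. This settles the Euclidean case of a question of Hajja, for which Heinzer and Roitman showed that the only finitely generated examples are $\F_2$ and $\F_2[x]$. More generally, we determine which finitely generated UFDs embed in a Euclidean domain without gaining units.

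The main tool is a way to split a prime into many factors, with prescribed residues, without leaving the field of fractions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Euclidean domains that have as few units as possible. We use the following terminology.

\begin{definition}
A \emph{Euclidean norm} on an integral domain $R$ is a map $\varphi\colon R-\{0\}\to\N$ such that, whenever $b\neq 0$ and $b\nmid a$, the coset $a+bR$ contains an element $r$ with $\varphi(r)<\varphi(b)$. A domain that has one is \emph{Euclidean}. We call $R$ \emph{norm-Euclidean} if $R/bR$ is finite for every $b\neq 0$ and
\[
N(b):=|R/bR|
\]
is a Euclidean norm.
\end{definition}

If $\varphi$ is allowed to take values in any well-ordered set, then $R$ is called a \emph{transfinite} Euclidean domain. Such rings are still PIDs. We write $U(R)$ for the group of units of $R$.

Apart from finite fields, the familiar Euclidean domains with finitely many units are
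\[
\F_q[t],\qquad \Z,\qquad \text{and the rings of integers of $\Q(\sqrt{-d})$ for $d\in\{1,2,3,7,11\}$}.
\]
We will call these rings \emph{classical}. Other natural candidates, among imaginary quadratic rings and rings of affine curves, are excluded by an observation of Motzkin \cite{Motzkin}; see also \cite{Samuel}. When we divide by the smallest nonunit, the only nonzero remainders available are units. We record this obstruction in the form that we need.

\begin{prop}\label{Prop:Motzkin}
Let $R$ be a \textup{(}possibly transfinite\textup{)} Euclidean domain that is not a field.
\begin{itemize}
\item[\textup{(1)}] There is a prime $b\in R$ such that each element of $R$ is congruent modulo $b$ to zero or to a unit.
\item[\textup{(2)}] Let $D$ be a finitely generated subring of $R$ with $U(D)=U(R)$, and assume that $D$ is not a field. Then there is a discrete valuation ring $V$, with $D\subseteq V\subsetneq \Frac(D)$, such that $U(D)$ maps onto the multiplicative group of the residue field of $V$.
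\end{itemize}
\end{prop}
\begin{proof}
(1) Among the nonzero nonunits, take $b$ of least norm. The nonzero remainders on division by $b$ are units. Hence $R/bR$ is a field, and $b$ is prime.

(2) The field $R/bR$ is a quotient of $D$, so it is finitely generated as a ring, and hence finite. Put $V:=R_{bR}\cap \Frac(D)$. The infinite field $\Frac(D)$ does not embed in $R/bR$, so $V\neq \Frac(D)$. Thus $V$ is a discrete valuation ring, and its residue field is $R/bR$.
\end{proof}

Prompted by a question of Hajja, Heinzer and Roitman \cite{HR} studied PIDs whose only unit is $1$. They showed that $\F_2$ and $\F_2[x]$ are not the only ones, by giving finitely generated examples as well as examples of infinite transcendence degree. For Euclidean domains their result points the other way: a \emph{finitely generated} Euclidean domain whose only unit is $1$ is isomorphic to $\F_2$ or $\F_2[x]$. Kearnes \cite{Kearnes} proved that every UFD is contained in a PID with the same units. By Proposition \ref{Prop:Motzkin}, his theorem is false for Euclidean domains. The general constructions of Euclidean domains in \cite{CNT} and \cite{DN} obtain their division algorithms by inverting infinitely many primes, so they produce large unit groups.

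Must a Euclidean domain whose only unit is $1$ be isomorphic to $\F_2$ or $\F_2[x]$? To our knowledge, this question has been open since \cite{HR}. We show that the answer is no.

\begin{thm}\label{Thm:Answer}
There are $2^{\aleph_0}$ pairwise nonisomorphic norm-Euclidean domains $R$ with
\[
\F_2[x,y]\subseteq R\subseteq \F_2(x,y)\qquad\text{and}\qquad U(R)=\{1\}.
\]
\end{thm}

Similarly, there are $2^{\aleph_0}$ norm-Euclidean domains between $\Z[x]$ and $\Q(x)$ whose only units are $\pm1$. Both facts follow from our main theorem, applied to $D=\F_2[y]$ and to $D=\Z$. It says that, for finitely generated UFDs, Motzkin's obstruction is the only obstruction to a Euclidean version of Kearnes's theorem.

\begin{thm}\label{Thm:Main}
Let $D$ be a UFD that is finitely generated as a ring and is not a field. Let $F:=\Frac(D)$, and let $X$ be a nonempty, finite or countably infinite, set of indeterminates. The following are equivalent:
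\begin{itemize}
\item[\textup{(1)}] $D$ is a subring of a \textup{(}possibly transfinite\textup{)} Euclidean domain $R$ with $U(R)=U(D)$.
\item[\textup{(2)}] There is a discrete valuation ring $V$, with $D\subseteq V\subsetneq F$, such that $U(D)$ maps onto the multiplicative group of the residue field of $V$.
\item[\textup{(3)}] There are $2^{\aleph_0}$ pairwise nonisomorphic norm-Euclidean domains $R$ with $D[X]\subseteq R\subseteq F(X)$ and $U(R)=U(D)$.
\end{itemize}
\end{thm}

Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{Prop:Motzkin}. Our task is to prove that (2) implies (3).

The idea behind the proof comes from Dastrup and Nielsen \cite{DN}. They observe that a prime of a UFD can be split into free factors without harming unique factorization or creating units. They then iterate, splitting \emph{temporary} primes into \emph{stable} primes that are never split again. In their work the splitting makes remainders large. We use it for the opposite purpose. We split each temporary prime into a very large number of stable primes, and we use the freedom in the factors to make them serve as small remainders. No prime is ever turned into a unit. In order to stay inside $F(X)$, we replace the free factors by rational functions that are found by approximation. The ring itself is an intersection of valuation rings that are chosen recursively, a device that goes back to Goldman \cite{Goldman} and Heitmann \cite{Heitmann}.

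Section \ref{Section:Splitting} develops the splitting procedure, and Section \ref{Section:Construction} uses it to prove Theorem \ref{Thm:Main}. In Section \ref{Section:Dimension} we show that two variables are necessary in Theorem \ref{Thm:Answer}, and we find all of the transcendence degrees that can occur. Rings are commutative with $1$, and $0\in\N$. We freely use three standard facts about a finitely generated ring: it is Jacobson, its maximal ideals have finite index, and its regular locus is open (see \cite[Section 4.5]{Eisenbud} and \cite[Chapter 13]{Matsumura}).

\section{Valuations and splitting primes}\label{Section:Splitting}

In this section and the next, $D$, $F$, and $X$ are as in Theorem \ref{Thm:Main}. Fix some $x\in X$, and put
\[
A:=D[X],\qquad K:=F(X).
\]
The ring $D$ is infinite, and $A$ is a countable UFD with $U(A)=U(D)$.

\begin{definition}
A \emph{place} is a surjective valuation $v\colon K-\{0\}\to\Z$ that is nonnegative on $A$ and has a finite residue field. We set $v(0)=\infty$. The valuation ring, maximal ideal, and residue field of $v$ are written $\OO_v$, $\m_v$, and $\kappa_v$. The \emph{center} of $v$ is $A\cap\m_v$.

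Let $g$ be a prime element of $A$. A maximal ideal $P$ of $A$ is a \emph{splitting point} for $g$ if there are infinitely many places $v$ with center $P$, with $\kappa_v=A/P$, and with $v(g)=1$.
\end{definition}

Our first goal is to produce splitting points. We do so by the classical method of embedding into complete discrete valuation rings. The following lemma disposes of extra variables.

\begin{lemma}\label{Lemma:Extend}
Let $X_0\subseteq X$, and let $\OO$ be a complete discrete valuation ring with finite residue field. Let $\iota\colon D[X_0]\to\OO$ be an injective ring map whose image contains a uniformizer and maps onto the residue field. Let $P_0$ be the preimage of the maximal ideal of $\OO$, and put $P:=P_0A+(X-X_0)A$. Then there is a place $v$ with center $P$ and $\kappa_v=A/P$, which agrees on $D[X_0]$ with the valuation induced by $\iota$.
\end{lemma}
\begin{proof}
The maximal ideal of $\OO$ is uncountable, while only countably many of its elements are algebraic over a given countable subfield of $\Frac(\OO)$. We can therefore send the variables in $X-X_0$, one at a time, into this maximal ideal so as to extend $\iota$ to an injection $A\to \OO$. Restrict the valuation of $\Frac(\OO)$ to $K$.
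\end{proof}

The next lemma is the only point at which condition (2) of Theorem \ref{Thm:Main} is needed.

\begin{lemma}\label{Lemma:Seed}
If condition \textup{(2)} of Theorem \textup{\ref{Thm:Main}} holds, then $x$ has a splitting point $P$ such that $U(D)$ maps onto $U(A/P)$.
\end{lemma}
\begin{proof}
The residue field of $V$ is a quotient of $D$, so it is finite. Let $\m$ be the maximal ideal of $V$, and let $\OO$ be the completion of $V$, with valuation $\ord$. Uncountably many uniformizers $\xi\in\OO$ are transcendental over $F$. For each of them, apply Lemma \ref{Lemma:Extend} to the embedding $D[x]\to\OO$ with $x\mapsto\xi$. This gives a place $v_{\xi}$ with $v_{\xi}(x)=1$, with center $P:=(D\cap\m)A+XA$, and with residue field $A/P=V/\m$.

Given $\xi\neq\xi'$, choose $c\in V$ with $\ord(\xi-c)>\ord(\xi-\xi')$. Then $v_{\xi}(x-c)>v_{\xi'}(x-c)$, so these places are distinct.
\end{proof}

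Every other prime also has splitting points, provided we accept large residue fields.

\begin{lemma}\label{Lemma:Points}
Let $g$ be a prime of $A$, let $h\in A-gA$, and let $n\in\N$. Then $g$ has a splitting point $P$ with $h\notin P$ and $|A/P|>n$.
\end{lemma}
\begin{proof}
Choose a finite set $X_0\subseteq X$, containing $x$, such that $g$ and $h$ lie in $A_0:=D[X_0]$. The element $g$ is prime in $A_0$. The domain $A_0/gA_0$ is infinite. Otherwise $g$ would divide both a nonzero element of $D$ and some $x^i-x^j$ with $i>j$, which would make $g$ a unit.

After replacing $h$ by a suitable multiple in $A_0-gA_0$, we may assume that the finitely generated domain $C:=(A_0/gA_0)[1/h]$ is regular. Being infinite, $C$ is not a field. Being Jacobson, it then has infinitely many maximal ideals. Only finitely many of them have index at most $n$, because $C$ has only finitely many maps to each finite field. Choose a maximal ideal of larger index, and let $P_0$ be its preimage in $A_0$. Then $P_0$ is maximal, $h\notin P_0$, and $n<|A_0/P_0|<\infty$.

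Put $S:=(A_0)_{P_0}$. The local ring $S/gS$ is regular of positive dimension. Hence $S$ is regular of some dimension $d\geq2$, and it has a regular system of parameters $g,z_2,\ldots,z_d$.

Suppose that $T$ is a quotient of the completion of $S$, that $S\to T$ is injective, and that $T$ is regular with regular system of parameters $g,z_2,\ldots,z_i$, where $i\geq 2$. To begin with, this holds for the completion itself, with $i=d$. For each set $E$ of positive integers, put
\[
\sigma_E:=\sum_{m\in E}g^m\in T.
\]
Since $g,z_2,\ldots,z_{i-1},z_i-\sigma_E$ is again a regular system of parameters, $(z_i-\sigma_E)$ is a prime ideal of height one that does not contain $g$. These ideals are pairwise distinct, because for $E\neq E'$ the difference $\sigma_E-\sigma_{E'}$ is a unit times a power of $g$. Each nonzero element of $T$ lies in only finitely many primes of height one, and $S$ is countable. So, for all but countably many $E$, the ring $S$ still embeds in $T/(z_i-\sigma_E)$.

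Repeat this step until the dimension drops to one. At the last step there are uncountably many admissible sets $E$. Each gives an embedding of $S$ in a complete discrete valuation ring, with uniformizer $g$ and residue field $A_0/P_0$, in which $z_2$ becomes $\sigma_E$. Different sets induce different valuations on $S$. Indeed, if $m$ is the least integer in exactly one of $E$ and $E'$, then $z_2-\sum_{j\in E,\,j\leq m}g^j$ has value greater than $m$ for $E$, and value $m$ for $E'$. By Lemma \ref{Lemma:Extend}, the ideal $P:=P_0A+(X-X_0)A$ is the required splitting point.
\end{proof}

Next come two approximation lemmas. They will stand in for the freedom that we would have if we adjoined new indeterminates.

\begin{lemma}\label{Lemma:Approx}
Let $W$ be a finite set of places. Let $B$ be a ring with $A\subseteq B\subseteq K$, and assume that some $\eta\in B$ satisfies $w(\eta)=-1$ for all $w\in W$. Given $e\in\N$ and elements $t_w\in K$, there exists $y\in B$ with $w(y-t_w)\geq e$ for all $w\in W$.
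\end{lemma}
\begin{proof}
By weak approximation in $K$ \cite[II.3.4]{Neukirch}, we may assume that the $t_w$ are all equal. Since $K=\Frac(A)$, it is then enough to approximate $1/a$ arbitrarily well, for each nonzero $a\in A$.

Let $b\in B$ be nonzero, with $w(b)\geq0$ for all $w\in W$. Let $n\geq 1$ be divisible by the orders of the finite groups $U(\OO_w/\m_w^2)$, and put
\[
u:=1+(1-b^n)\eta\in B.
\]
If $w(b)=0$, then $w(1-b^n)\geq2$, so $w(u)=0$. If $w(b)>0$, then $w(u)=-1$. Thus $w(bu)=\max(w(b)-1,0)$ for all $w\in W$. Starting with $b=a$ and repeating, we find $y_0\in B$ with $w(ay_0)=0$ for all $w\in W$.

Now let $m\geq1$, and let $n'\geq1$ be divisible by the orders of the groups $U(\OO_w/\m_w^m)$. The element $y:=a^{n'-1}y_0^{n'}$ of $B$ satisfies $w(ay-1)\geq m$. Hence $w(y-1/a)\geq m-w(a)$ for all $w\in W$, and $m$ was arbitrary.
\end{proof}

\begin{lemma}\label{Lemma:Eisenstein}
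If $I$ is a proper ideal of finite index in $A$, then every coset $f_0+I$ contains a prime element of $A$.
\end{lemma}
\begin{proof}
The ideal $J:=I\cap D$ of $D$ is proper, and it is nonzero because $D$ is infinite. The Jacobson radical of $D$ is zero, so $1+J$ contains a nonunit, necessarily nonzero. Let $\ell\in D$ be one of its prime factors. Then $J+\ell^2D=D$, so there is some $c\in J$ with $c\equiv1\pmod{\ell^2}$.

View $A$ as a polynomial ring in $x$ over the UFD $D[X-\{x\}]$, in which $\ell$ is still prime. The ideal $I$ contains $x^i-x^j$ for some $i>j$, and hence it contains monic polynomials of all large degrees. So $f_0+I$ contains a monic polynomial $f_1$, of some degree $n\geq1$. Put
\[
f:=f_1+c\,(x^{n}+\ell-f_1)\in f_0+I.
\]
Then $f$ is monic of degree $n$, and $f\equiv x^{n}+\ell\pmod{\ell^2}$. It is prime by Eisenstein's criterion.
\end{proof}

We now describe the data that will be carried through our recursion.

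\begin{definition}\label{Def:Stage}
A \emph{stage} consists of a nonzero element $H\in A$, a finite set $W$ of places, and elements $\pi_w\in K$ for $w\in W$, such that:
\begin{itemize}
\item[(S1)] $w(H)>0$ for each $w\in W$.
\item[(S2)] $w(\pi_w)=1$, and $w'(\pi_w)=0$ for all $w'\in W-\{w\}$.
\item[(S3)] The group $U(A[1/H])$ is generated by $U(D)$ together with the elements $\pi_w$.
\end{itemize}
We denote the stage by $(H,W)$, and we call the elements $\pi_w$ its \emph{stable primes}.
\end{definition}

One should think of the prime factors of $H$ as the primes of $A$ that have already been factored into stable primes. All other primes of $A$ are temporary. Inverting $H$ is only a bookkeeping device.

In \cite{DN}, a prime $g$ is split by adjoining indeterminates $s_1,\ldots,s_M$ along with the cofactor $g/(s_1\cdots s_M)$, for $M=1$ or $M=3$. The following proposition performs such a splitting inside $K$, for any $M$. The first $M$ factors are free in the sense that finitely many of their residues can be prescribed at will. If $Q$ is a maximal ideal of $A$, then the \emph{residue at $Q$} of an element of $A_Q$ is its image in $A_Q/QA_Q=A/Q$.

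\begin{prop}\label{Prop:Split}
Let $(H,W)$ be a stage, and let $g$ be a prime of $A$. Let $v_0,v_1,\ldots,v_M$ be distinct places with $v_i(g)=1$ and $v_i(H)=0$, and put $W':=W\cup\{v_0,\ldots,v_M\}$. Let $Q$ be a maximal ideal of finite index in $A$ with $gH\notin Q$, and let $e\geq1$. Suppose that for each $j\in\{1,\ldots,M\}$ we are given classes
\[
\beta_j\in U(A/Q)\qquad\text{and}\qquad \alpha_{j,w}\in U(\OO_w/\m_w^e)\ \text{ for } w\in W'-\{v_j\}.
\]
Then there is a stage $(H',W')$, with the same $\pi_w$ for $w\in W$, such that the following hold:
\begin{itemize}
\item[\textup{(1)}] $H'$ is a multiple of $gH$, and $H'\notin Q$.
\item[\textup{(2)}] $g=\pi_{v_0}\pi_{v_1}\cdots\pi_{v_M}\prod_{w\in W}\pi_w^{w(g)}$.
\item[\textup{(3)}] For $1\leq j\leq M$, the element $\pi_{v_j}$ has residue $\beta_j$ at $Q$, and it lies in the class $\alpha_{j,w}$ for every $w\in W'-\{v_j\}$.
\end{itemize}
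\end{prop}
\begin{proof}
By (S1), no $v_i$ belongs to $W$. Each $v_i$ is nonnegative on $A[1/H]$, so $v_i(\pi_w)=0$ for all $w\in W$. Consequently,
\[
\tilde g:=g\prod_{w\in W}\pi_w^{-w(g)}
\]
has value $0$ at each place in $W$, and value $1$ at each $v_i$. Put $G:=gH$ and $B:=A[1/G]$. Note that $B\subseteq A_Q$, and that $w(G)>0$ for all $w\in W'$. The element
\[
\eta:=\Big(\tilde g\prod_{w\in W}\pi_w\Big)^{-1}
\]
lies in $B$, and it has value $-1$ at every place in $W'$.

Fix $j\in\{1,\ldots,M\}$. By Lemma \ref{Lemma:Approx}, there is some $y\in B$ that lies in the class $\alpha_{j,w}$ for every $w\in W'-\{v_j\}$, and that satisfies $v_j(y-\tilde g)\geq2$. In particular, $v_j(y)=1$. Adding an element of $G^{e+1}A$ to $y$ does not disturb these conditions. Since $G\notin Q$, we may use this to give $y$ the residue $\beta_j$ at $Q$.

Write $y=f_0/G^m$ with $f_0\in A$ and $m\in\N$. The set
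\[
I:=\{a\in Q\, :\, w(a)\geq e+1+m\,w(G)\text{ for all }w\in W'\}
\]
is a proper ideal of finite index in $A$. By Lemma \ref{Lemma:Eisenstein}, there is a prime $f_j\in f_0+I$. Define $\pi_{v_j}:=f_j/G^m$. Then $\pi_{v_j}-y$ lies in $QA_Q$, and it has value at least $e+1$ at every place in $W'$. So $\pi_{v_j}$ satisfies (3), and $v_j(\pi_{v_j})=1$. Moreover, $f_j\notin Q$ because $\beta_j\neq0$.

Having done this for each $j$, put
\[
\pi_{v_0}:=\tilde g/(\pi_{v_1}\cdots\pi_{v_M})\qquad\text{and}\qquad H':=Gf_1\cdots f_M.
\]
Conditions (1), (2), and (S1) are now clear. Condition (S2) has been checked for every stable prime other than $\pi_{v_0}$, and for $\pi_{v_0}$ it follows from the values of $\tilde g$.

It remains to verify (S3). Let $\Lambda$ be the group generated by $U(D)$ and the $\pi_w$ with $w\in W'$. These generators are units of $A[1/H']$. Conversely, as $A$ is a UFD and $g,f_1,\ldots,f_M$ are prime, the group $U(A[1/H'])$ is generated by these primes and $U(A[1/H])$. Now $\Lambda$ contains $U(A[1/H])$ by (S3) for the old stage, and it contains $g$ by (2). Therefore it contains $G$, and so it contains each $f_j$, which is a power of $G$ times $\pi_{v_j}$.
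\end{proof}

We will choose the classes $\alpha_{j,w}$ so that every short list of congruences is satisfied by one of the new factors. Those congruences may involve the new places themselves, so the number of lists grows with $M$. It grows only polynomially, however, and a random choice works. This is the argument that Erd\H{o}s \cite{Erdos} used for tournaments.

\begin{lemma}\label{Lemma:Random}
Fix integers $n\geq0$, $e\geq1$, and $c\geq2$. The following holds for all sufficiently large $M$. Let $W'$ be a set of size $n+M+1$, containing distinct elements $v_1,\ldots,v_M$. For each $w\in W'$, let $\Gamma_w$ be a nonempty set of size at most $c$. Then one can choose $\alpha_{j,w}\in\Gamma_w$, for $1\leq j\leq M$ and $w\neq v_j$, with this property:
\begin{itemize}
\item For each $T\subseteq W'$ with $|T|\leq e$, and each $(\gamma_w)\in\prod_{w\in T}\Gamma_w$, there is an index $j$ such that $v_j\notin T$ and $\alpha_{j,w}=\gamma_w$ for all $w\in T$.
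\end{itemize}
\end{lemma}
\begin{proof}
Choose the $\alpha_{j,w}$ uniformly and independently. Fix $T$ and $(\gamma_w)$. At least $M-e$ indices $j$ satisfy $v_j\notin T$. Each of them works with probability at least $c^{-e}$, independently of the others. There are at most $(1+c(n+M+1))^e$ possibilities for $T$ and $(\gamma_w)$. So the property fails with probability at most
\[
(1+c(n+M+1))^e\,(1-c^{-e})^{M-e},
\]
and this tends to $0$ as $M\to\infty$.
\end{proof}

\section{Main construction}\label{Section:Construction}

Before giving the details, we explain what the construction has to accomplish. When units are scarce, most remainders must be products of primes with small residue fields, so we want many such primes. But every prime with residue field $\F_q$ divides $x^q-x$. To have many of them, we are forced to split some primes of $A$ into many factors.

We will create stable primes in finite batches, one for each splitting. All primes in the $k$th batch will have the same norm $q_k$, and $q_0<q_1<\cdots$. The $k$th batch is responsible for supplying remainders for all denominators whose norm lies in the interval $(q_k,q_{k+1}]$. There are two difficulties. First, we have no useful bound on $q_{k+1}$, since the next splitting point has to avoid all of the primes of $A$ used so far. Second, some of these denominators are the primes of the next batch, which do not exist yet. Both difficulties are resolved by looking one step ahead. We select the next splitting point first, and only afterwards decide how many factors the current prime will have.

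Assume from now on that condition (2) of Theorem \ref{Thm:Main} holds. Let $p_1,p_2,\ldots$ list the primes of $A$, one from each associate class. For each $k\in\N$ we will define
\begin{itemize}
\item a stage $(H_k,W_k)$,
\item a prime $g_k$ of $A$, and
\item a splitting point $P_k$ for $g_k$, with $H_k\notin P_k$.
\end{itemize}
Writing $q_k:=|A/P_k|$, we will also maintain that $|\kappa_w|<q_k$ for all $w\in W_k$.

To start, take $H_0:=1$, $W_0:=\emptyset$, and $g_0:=x$, and let $P_0$ be the splitting point given by Lemma \ref{Lemma:Seed}. Suppose that the data have been defined for some $k$. We proceed in three steps.
\bigskip

\emph{Step 1}: Look ahead. Let $g_{k+1}$ be the first prime in the list $p_1,p_2,\ldots$ that does not divide $g_kH_k$. By Lemma \ref{Lemma:Points}, choose a splitting point $P_{k+1}$ for $g_{k+1}$ with
\[
g_kH_k\notin P_{k+1}\qquad\text{and}\qquad q_{k+1}>q_k.
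\]

\emph{Step 2}: Choose places and residues. Put $n:=|W_k|$, $e:=q_{k+1}$, and $c:=q_k^e$. Fix an integer $M\geq q_{k+1}$ that is large enough for Lemma \ref{Lemma:Random}. Choose a set $\Sigma_k=\{v_0,\ldots,v_M\}$ of $M+1$ places, each with center $P_k$, with residue field $A/P_k$, and with $v_i(g_k)=1$. Since $H_k\notin P_k$, we have $v_i(H_k)=0$, and so $\Sigma_k$ is disjoint from $W_k$. Put $W_{k+1}:=W_k\cup\Sigma_k$.

For each $w\in W_{k+1}$, the group $\Gamma_w:=U(\OO_w/\m_w^e)$ has at most $c$ elements. Choose classes $\alpha_{j,w}\in\Gamma_w$ as in Lemma \ref{Lemma:Random}. Also choose $\beta_1,\ldots,\beta_M\in U(A/P_{k+1})$ so that every element of this group occurs among them.
\bigskip

\emph{Step 3}: Split $g_k$. Apply Proposition \ref{Prop:Split} to the stage $(H_k,W_k)$, with $g:=g_k$, with $Q:=P_{k+1}$, and with the choices made in Step 2. We obtain a stage $(H_{k+1},W_{k+1})$ such that $g_kH_k$ divides $H_{k+1}$ and $H_{k+1}\notin P_{k+1}$. Every $w\in W_{k+1}$ has $|\kappa_w|\leq q_k<q_{k+1}$, so the recursion can continue.
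\bigskip

By our choice of residues, the following two statements hold for every $k\in\N$:
\begin{itemize}
\item[(C1)] Each nonzero element of $A/P_{k+1}$ is the residue at $P_{k+1}$ of $\pi_v$, for some $v\in\Sigma_k$.
\item[(C2)] Let $T\subseteq W_{k+1}$ with $|T|\leq q_{k+1}$, and let $a\in K$ satisfy $w(a)=0$ for all $w\in T$. Then there is some $v\in\Sigma_k$ such that $w(\pi_v-a)\geq q_{k+1}$ for all $w\in T$.
\end{itemize}

Now put $W_{\infty}:=\bigcup_{k\in\N}\Sigma_k$, and define
\[
R:=\{a\in K\, :\, w(a)\geq0\text{ for all }w\in W_{\infty}\}.
\]
This is a ring lying between $A$ and $K$. Its multiplicative structure is easy to describe.

\begin{lemma}\label{Lemma:Structure}
The ring $R$ is a UFD with $U(R)=U(D)$. Up to associates, its primes are the elements $\pi_w$ for $w\in W_{\infty}$, and $R/\pi_wR=\kappa_w$. For each nonzero $b\in R$, the ring $R/bR$ is finite, of cardinality
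\[
N(b)=\prod_{w\in W_{\infty}}|\kappa_w|^{w(b)}.
\]
\end{lemma}
\begin{proof}
By Step 1 and induction, $p_1,\ldots,p_k$ all divide $g_kH_k$, which divides $H_{k+1}$. So each nonzero $a\in K$ is a unit of $A[1/H_k]$ for large $k$. By (S3), we may write $a$ as a finite product $u\prod\pi_w^{n_w}$, with $u\in U(D)$ and $n_w\in\Z$. Any two places of $W_{\infty}$ belong to a common $W_k$, so (S2) holds throughout $W_{\infty}$. It follows that $n_w=w(a)$ for every $w\in W_{\infty}$.

Thus the expression for $a$ is unique, and $a\in R$ exactly when all of its exponents are nonnegative. This proves the claims about units and primes. It also shows that the map $R\to\kappa_w$ has kernel $\pi_wR$. That map is onto because its restriction to $A$ is onto. Finally, $R/aR\cong bR/abR$ for all nonzero $a,b\in R$, so $N$ is multiplicative, and the formula follows.
\end{proof}

It remains to check the division algorithm.

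\begin{thm}\label{Thm:Euclid}
The ring $R$ is norm-Euclidean.
\end{thm}
\begin{proof}
Let $a,b\in R$, with $b\neq0$ and $b\nmid a$. Let $d$ be a greatest common divisor of $a$ and $b$, and write $a=da'$ and $b=db'$. Then $b'$ is not a unit, so the finite set
\[
T:=\{w\in W_{\infty}\, :\, w(b')>0\}
\]
is nonempty. Also $w(a')=0$ for all $w\in T$. It suffices to find a nonzero $r\in a'+b'R$ with $N(r)<N(b')$, for then $dr\in a+bR$ and $N(dr)<N(b)$. Note that an element $r\in R$ lies in $a'+b'R$ exactly when $w(r-a')\geq w(b')$ for all $w\in T$. We distinguish three cases.
\bigskip

\emph{Case 1}: $N(b')\leq q_0$. Then $b'$ is associate to $\pi_w$ for some $w\in\Sigma_0$, and so $R/b'R=A/P_0$. By the choice of $P_0$, we can take $r\in U(D)$, and then $N(r)=1<N(b')$.
\bigskip

In the other two cases, let $k\in\N$ be the unique integer with $q_k<N(b')\leq q_{k+1}$. We will take $r:=\pi_v$ for a suitable $v\in\Sigma_k$, so that $N(r)=q_k<N(b')$.
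\bigskip

\emph{Case 2}: $T\not\subseteq W_{k+1}$. A place of $W_{\infty}-W_{k+1}$ has at least $q_{k+1}$ elements in its residue field, with equality only if it belongs to $\Sigma_{k+1}$. Hence $b'$ is associate to $\pi_w$ for some $w\in\Sigma_{k+1}$. The local ring $\OO_w$ dominates $A_{P_{k+1}}$, and the two rings have the same residue field. By (C1), there is some $v\in\Sigma_k$ such that $\pi_v$ and $a'$ have the same image in $\kappa_w$, as needed.
\bigskip

\emph{Case 3}: $T\subseteq W_{k+1}$. Every residue field has at least two elements, so
\[
\sum_{w\in T}w(b')\leq\log_2N(b')\leq q_{k+1}.
\]
Thus $|T|\leq q_{k+1}$, and $w(b')\leq q_{k+1}$ for each $w\in T$. By (C2), there is some $v\in\Sigma_k$ with $w(\pi_v-a')\geq w(b')$ for all $w\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{Thm:Main}}]
Assuming (2), we have constructed a norm-Euclidean domain $R$ with $D[X]\subseteq R\subseteq F(X)$ and $U(R)=U(D)$. The cardinalities of its residue fields are exactly the numbers $q_0<q_1<\cdots$, so this sequence is an isomorphism invariant of $R$. Whatever choices have been made earlier, Lemma \ref{Lemma:Points} provides infinitely many possible values for $q_{k+1}$ in Step 1. Branching between two of them for each $k$, we obtain $2^{\aleph_0}$ different sequences. This proves (3). The other implications were proved in the introduction.
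\end{proof}

When $D$ is a PID, condition (2) only asks for one maximal ideal whose nonzero residue classes are all represented by units. For example, $\Z[\sqrt{14}]$ is a PID that is not norm-Euclidean, but it has $\F_2$ as a residue field. It is therefore contained in a norm-Euclidean domain with the same units.

The UFD hypothesis cannot be dropped from Theorem \ref{Thm:Main}. The ring $\Z[\sqrt{-5}]$ satisfies (2), since $\mathfrak{p}:=(2,1+\sqrt{-5})$ has index $2$. Suppose it were contained in a PID $R$ with $U(R)=\{\pm1\}$, and write $\mathfrak{p}R=sR$. Since $\mathfrak{p}^2=(2)$, we would have $s^2=2$ or $s^2=-2$. Then $1+s$ or $3+s\sqrt{-5}$, respectively, would be a unit other than $\pm1$.

\section{Dimension considerations}\label{Section:Dimension}

We now show that the fraction fields in Theorem \ref{Thm:Main} cover the full range of possible sizes. The \emph{Kronecker dimension} of a domain is the transcendence degree of its fraction field over the prime field, increased by one in characteristic zero. A domain of Kronecker dimension zero is a field, and the classical rings have Kronecker dimension one.

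The upper bound comes from a counting argument of the kind used by Samuel \cite{Samuel}. It is the one result here that requires the Euclidean norm to take values in $\N$.

\begin{lemma}\label{Lemma:Countable}
A Euclidean domain $R$ with finitely many units is countable.
\end{lemma}
\begin{proof}
We may assume that $R$ is infinite. Let $\varphi$ be a Euclidean norm, and put
\[
E_n:=\{b\in R-\{0\}\, :\, \varphi(b)<n\}.
\]
We show by induction that each $E_n$ is finite, starting from $E_0=\emptyset$. Suppose that $E_n$ is finite. Fix $|E_n|+2$ distinct elements of $R$, and let $\Delta\neq0$ be the product of their pairwise differences. If $b\in E_{n+1}$, then $E_n\cup\{0\}$ maps onto $R/bR$. Two of the fixed elements are then congruent modulo $b$, and so $b\mid\Delta$. In a UFD with finitely many units, $\Delta$ has only finitely many divisors.
\end{proof}

At the other extreme, dropping finite generation yields nothing new in dimension one.

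\begin{prop}\label{Prop:DimOne}
A \textup{(}possibly transfinite\textup{)} Euclidean domain $R$ with finitely many units and Kronecker dimension one is isomorphic to a classical ring.
\end{prop}
\begin{proof}
The ring $R$ is infinite, so it is not a field. Let $b$ be as in Proposition \ref{Prop:Motzkin}(1). All units of $R$ are roots of unity. In characteristic zero, put $Z:=\Z$. In positive characteristic, the units generate a finite subfield $k$, and $k\to R/bR$ is bijective. The nonzero nonunit $b$ is then transcendental over $k$, and we put $Z:=k[b]$. In either case, $\Frac(R)$ is algebraic over $\Frac(Z)$.

Let $L$ be any finite extension of $\Frac(Z)$ inside $\Frac(R)$, and let $O_L$ be the integral closure of $Z$ in $L$. It is a Dedekind domain with finite class number $h$, and it is a free $Z$-module of rank $[L:\Frac(Z)]$. We claim that
\[
R\cap L=O_L.
\]
Since $R$ is integrally closed, it contains $O_L$. Conversely, let $y\in R\cap L$ be nonzero. Write $yO_L$ as a quotient of two comaximal ideals, and take $h$th powers. This gives $y^h=c/d$, where $c,d\in O_L$ are comaximal. Then $1/d\in O_L+O_Ly^h\subseteq R$. So $d$ is a root of unity, and hence $y^h\in O_L$. Thus $y\in O_L$, which proves the claim.

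In positive characteristic, the claim shows that $O_L/bO_L$ embeds in $R/bR=k$. Its dimension over $k$ is $[L:k(b)]$, so $L=k(b)$. As $L$ was arbitrary, $R=k[b]$.

In characteristic zero, $O_L$ has finitely many units. By Dirichlet's unit theorem, $L$ is $\Q$ or an imaginary quadratic field. As $L$ was arbitrary, the same is true of $\Frac(R)$, and $R$ is its ring of integers. It is classical by Motzkin's determination of the Euclidean imaginary quadratic rings of integers \cite{Motzkin}, which uses only Proposition \ref{Prop:Motzkin}(1).
\end{proof}

Putting these facts together gives our final result.

\begin{thm}\label{Thm:Final}
Every infinite Euclidean domain with finitely many units either is classical or has Kronecker dimension $\delta$ with $2\leq\delta\leq\aleph_0$. For each such $\delta$ and each classical ring $D$, there are exactly $2^{\aleph_0}$ isomorphism classes of Euclidean domains of Kronecker dimension $\delta$ that contain $D$ and have unit group $U(D)$.

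In particular, the number of isomorphism classes of Euclidean domains whose only unit is $1$, and whose transcendence degree over $\F_2$ is $\delta$, is one when $\delta\leq1$, is $2^{\aleph_0}$ when $2\leq\delta\leq\aleph_0$, and is zero when $\delta$ is uncountable.
\end{thm}
\begin{proof}
The first sentence follows from Lemma \ref{Lemma:Countable} and Proposition \ref{Prop:DimOne}. A classical ring $D$ satisfies condition (1) of Theorem \ref{Thm:Main}, with $R=D$. Taking $X$ with $1+|X|=\delta$, that theorem gives $2^{\aleph_0}$ nonisomorphic examples. There can be no more than this, since all examples are countable. For the last statement, note that $\F_2$ is the only field, and $\F_2[t]$ the only classical ring, whose only unit is $1$.
\end{proof}

\end{document}
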